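\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\G{\Gamma}
\def\l{\lambda}
\def\q{\theta}
\def\s{\sigma}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{5mm}
\begin{center}
{\Large \bf Solving the constraints of 5D conformal supergravity}
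\end{center}
\vspace{5mm}

\begin{abstract}
We solve the nonlinear superspace constraints for the Weyl multiplet of $\cN=1$ conformal supergravity in five dimensions in terms of one real scalar superfield $H$. In a Wess-Zumino gauge the components of $H$ are free functions, and the covariant derivatives are obtained from them in finitely many steps, without perturbation theory or integration over space-time. The solution is proved to be the general one: every geometry obeying the constraints of arXiv:0802.3953 is locally of this form, up to supergravity gauge and super-Weyl transformations. Covariant projective multiplets are mapped to flat analytic superfields subject to one equation that is linear in $H$. The super-Weyl invariant action becomes an integral over flat analytic superspace, with a measure that is also linear in $H$ and contains no compensator.
\end{abstract}
\vfill
\end{titlepage}

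\tableofcontents
\bigskip\hrule

\section{Introduction}

The Weyl multiplet of five-dimensional $\cN=1$ conformal supergravity \cite{FO,Bergshoeff} was realized in superspace by Kuzenko and Tartaglino-Mazzucchelli \cite{KTM}. Their formulation consists of super-Weyl invariant torsion constraints, a family of covariant projective multiplets, and an invariant action. It has since been embedded in conformal superspace \cite{BKNT} and related to local supertwistors \cite{HL}. In all these approaches the supervielbein is a constrained object. In theories with four supercharges, the analogous constraints have been solved in terms of prepotentials \cite{OS,SG,K3}. As noted in \cite{KTM}, the difficulty in five dimensions is not to write down prepotentials, but to connect them with the covariant geometry.

With eight supercharges, most is known in four and six dimensions. There, supergravity can be described by analytic prepotentials in harmonic superspace \cite{GKS,GIOS2,Sok,GIOS}, each containing infinitely many component fields. In 4D they are related to the central basis by bridges \cite{GKS,Butter}, and their Wess-Zumino gauge has been worked out in the bosonic sector \cite{ZZ}. It is also known that the linearized 4D $\cN=2$ Weyl multiplet is described by one real scalar superfield \cite{HST,RT}. The harmonic origin of this superfield was found by Siegel \cite{Siegel} and, for the nonlinear analytic prepotentials, by Kuzenko and Theisen \cite{KT} (see also \cite{BK}). How it enters the curved supervielbein was raised as a problem in \cite{Butter}, and the difficulty of using it beyond the linearized level is stressed in \cite{IZ}.

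In five dimensions, a scalar prepotential was used in \cite{BKNT} to obtain equations of motion. It was derived within harmonic superspace by Buchbinder, Kuzenko and Samsonov \cite{BKS}, who also constructed linearized Poincar\'e supergravity (see also \cite{Z}) and left the curved formulation for future work. As far as we know, the nonlinear constraints of \cite{KTM} have not been solved.

Here we give their general solution. To a real scalar superfield $H$ we associate covariant derivatives that obey the constraints exactly, and we prove that all solutions arise in this way.\footnote{The second statement is local in space-time. We do not claim that $H$ is unique, and we do not derive its nonlinear gauge transformation in closed form.} We also express the projective multiplets and the action of \cite{KTM} in terms of $H$. Bridges and the scalar prepotential are ideas taken from the works just cited. What is new is the finite nonlinear solution in five dimensions, the proof of its completeness, and the resulting formulas for matter couplings.

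The plan of the paper is the following. Section 2 reduces the constraints to one condition on the spinor part of the supervielbein. In section 3 this condition is solved and the main result is stated. Completeness is proved in section 4. Section 5 deals with the projective multiplets, and section 6 with the action.

\section{The Weyl multiplet and the spinor frame}

We follow the notation of \cite{KTM,KTM2} but omit the hats on 5D indices. In particular, $\{\G_a,\G_b\}=-2\eta_{ab}$, the matrices $(\G_a)_{\a\b}$ span the antisymmetric $\ve$-traceless ones, and $u^i=\ve^{ij}u_j$. The coordinates are $z^M=(x^m,\q^\mu_i)$. Component fields are smooth functions of $x$ with values in a finite Grassmann algebra, and positivity refers to their bodies. The flat spinor derivatives are
\be
D^i_\a=\frac{\pa}{\pa\q^\a_i}-\ri\,\ve^{ij}(\G^a\q_j)_\a\,\pa_a~,\qquad
(\G^a\q_j)_\a:=(\G^a)_{\a\b}\,\q^\b_j~.
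\ee

\subsection{The constraints}

The geometry of \cite{KTM} is given by covariant derivatives $\cD_A=E_A+\Omega_A+\Phi_A$, with $\Omega_A$ the Lorentz and $\Phi_A$ the SU(2) connection. The torsion is subject to
\begin{subequations}\label{con}
\begin{align}
&T^i_\a{}^j_\b{}^c=-2\ri\,\ve^{ij}(\G^c)_{\a\b}~,\label{con0}\\
&T^i_\a{}^j_\b{}^\g_k=T^i_\a{}_b{}^c=0~,\label{con12}\\
&T_{ab}{}^c=T_{a\b(j}{}^\b{}_{k)}=0~.\label{con1}
\end{align}
\end{subequations}
We borrow one consequence of the Bianchi identities from section 4 of \cite{KTM}. For a constant isotwistor $u^+_i$ and $\cD^+_\a=u^+_i\cD^i_\a$,
\be
\{\cD^+_\a,\cD^+_\b\}~~\mbox{is a linear combination of}~~M_{cd}~~\mbox{and}~~J^{++}=u^+_iu^+_jJ^{ij}~.
\label{integr}
\ee

\subsection{Conventional constraints}

Let $\cS$ be the distribution spanned by the $E^i_\a$. Eq. (\ref{con0}) means that
\be
\{E^i_\a,E^j_\b\}\equiv-2\ri\,\ve^{ij}(\G^c)_{\a\b}E_c \pmod{\cS}~.
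\label{frame}
\ee
Eight odd vector fields will be called a {\it spinor frame} if they have the reality properties of $D^i_\a$ and obey (\ref{frame}), with $E_c$ completing them to a basis. We will show that {\it every spinor frame extends in exactly one way to a solution of (\ref{con})}. That the dimension-0 torsion determines the geometry is known \cite{HL} (see also \cite{HRSW}). We include a short proof because the precise statement is needed later.

Start with any $E_a$ obeying (\ref{frame}) and any connections. For commuting complex spinors $s=(s_1,s_2)=(p,q)$, put $\cD_s=s^\a_i\cD^i_\a$ and $\kappa^a(s,s')=-2\ri\,\ve^{ij}s_i\G^as'_j$. The dimension-1/2 torsion appears in
\be
\{\cD_s,\cD_s\}=\kappa^a(s,s)\cD_a+\cD_{\cA(s)}+\dots~,\qquad
[\cD_s,\cD_b]=\cB(s)_b{}^c\,\cD_c+\dots~,
\ee
where $\cA$ is quadratic in $s$ and $\cB(s)=\cB^1(p)+\cB^2(q)$ is linear. The $\cD_c$ component of $[\cD_s,\{\cD_s,\cD_s\}]=0$ reads
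\be
\kappa^b(s,s)\,\cB(s)_b{}^c=\kappa^c\big(s,\cA(s)\big)~.
\label{BI}
\ee

We first remove $\cB$. Take $\ve_{\a\b}p^\a q^\b=0$ and $k=\kappa(s,s)$. Then $p\wedge q$ is $\ve$-traceless and thus proportional to $k\cdot\G$, so that $k\cdot\G$ annihilates $p$ and $q$. Contracting (\ref{BI}) with $k_c$ gives $k^bk^c\cB(s)_{bc}=0$. The rescaling $(p,q)\to(tp,q/t)$ shows that this holds for $\cB^1$ and $\cB^2$ separately. Hence each $\cB^i_{(bc)}$ lies in a proper Lorentz-invariant subspace of ${\bf 4}\otimes S^2{\bf 5}={\bf 40}\oplus{\bf 16}\oplus{\bf 4}$.

A redefinition $E_b\to E_b+\psi_b{}^\g_kE^k_\g$ shifts $\cB^i_{(bc)}$ by a multiple of $\G_{(b}\psi^i_{c)}$. This shift lies in the same subspace. It is injective in $\psi$, as one sees by setting $b=c$, and so it fills out ${\bf 16}\oplus{\bf 4}$. Since $\bf 40$ is irreducible, the subspace equals ${\bf 16}\oplus{\bf 4}$, and a unique $\psi$ removes $\cB_{(bc)}$. A unique choice of $\Omega^i_\a$ then removes $\cB_{[bc]}$.

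With $\cB=0$, eq. (\ref{BI}) says that the bivector $p\wedge\cA_2-q\wedge\cA_1$ equals $c(s)\,\ve^{\a\b}$ for some polynomial $c$. Taking the wedge product with $p\wedge q$ gives $c(s)\,\ve_{\a\b}p^\a q^\b=0$, so $c=0$. Wherever $p\wedge q\neq0$, it follows that $\cA_i=\varphi_i{}^j(s)\,s_j$, with $\varphi$ traceless and holomorphic. The locus $p\wedge q=0$ has codimension three. By Hartogs' theorem $\varphi$ extends to all $s$, and being homogeneous of degree one it is linear. Such a term is cancelled by a unique shift of $\Phi^i_\a$, which does not affect $\cB$.

Finally, $T_{ab}{}^c=0$ fixes $\Omega_a$ by the Levi-Civita formula. A shift of $\Phi_a$ changes $T_{a\b(j}{}^\b{}_{k)}$ by a nonzero multiple of that shift, so the last constraint fixes $\Phi_a$. All these objects are real because they are unique. This completes the proof.

In this language, the finite super-Weyl transformation is simply $E^i_\a\to\re^\s E^i_\a$, with $\s$ real. It implies $E\to\re^{-2\s}E$, where $E^{-1}={\rm Ber}(E_A{}^M)$.

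\section{The gravitational superfield}

\subsection{Isotwistor calculus}

Let $u^+_i\in{\mathbb C}^2\setminus\{0\}$, and set $u^-_i=\overline{u^{+i}}$ and $\rho=u^{+i}u^-_i>0$. A function has {\it degree} $(p,q)$ if it is homogeneous of degree $p$ in $u^+$ and of degree $q$ in $u^-$. Until section 5, all functions are polynomial in $u^\pm$ and $\rho^{-1}$. We use the operators
\be
D^0=u^{+i}\frac{\pa}{\pa u^{+i}}~,\qquad
D^{--}=u^{-i}\frac{\pa}{\pa u^{+i}}~,\qquad
\eth=\frac1\rho\,u^{+i}\frac{\pa}{\pa u^{-i}}~.
\ee
The last one is applied only to objects of degree $(p,0)$. For these $\pa f/\pa u^{-i}=u^-_i\,\eth f$, so $\eth$ is the Cauchy-Riemann operator.

The following facts about spherical harmonics are standard \cite{GIOS}. The kernel of $\eth$ consists of the polynomials in $u^+$. For $p\geq-1$, $\eth$ maps onto the functions of degree $(p,-2)$. It then has an SU(2)-covariant right inverse $\eth^{-1}$ that produces no term in the kernel. For $p=-2$, the cokernel is spanned by $\rho^{-2}$.

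From now on a {\it vector field} means $X=X^M\pa_M+X_i\,\pa/\pa u^+_i$, with no derivative along $u^-$. Its degree is the amount by which it shifts degrees. For $X$ of degree $(p,0)$, the commutator $[\eth,X]=\eth X$ is obtained by applying $\eth$ to the coefficients. Reality refers to the smile conjugation \cite{KTM}, that is, complex conjugation combined with the antipodal map. It commutes with $D^0$, $D^{--}$, $\eth$ and $\eth^{-1}$.

Put $D^\pm_\a=u^\pm_iD^i_\a$. Then
\be
\{D^+_\a,D^+_\b\}=0~,\quad [D^{--},D^+_\a]=D^-_\a~,\quad
\{D^+_\a,D^-_\b\}=2\ri\rho\,(\G^a)_{\a\b}\pa_a~.
\label{flat}
\ee
In the coordinates
\be
\q^{+\a}=-u^{+i}\q^\a_i~,\qquad \q^{-\a}=-\rho^{-1}u^{-i}\q^\a_i~,\qquad
y^a=x^a+\ri\,\q^-\G^a\q^+~,
\label{coord}
\ee
one has $D^+_\a=\pa/\pa\q^{-\a}$. Note also that $\eth\q^-=\rho^{-2}\q^+$. Functions annihilated by $D^+_\a$ are called analytic.

We assign {\it level} $+1$ to $\q$, $-1$ to $\pa/\pa\q$, $-2$ to $\pa_m$, and $0$ to functions of $x$ and $u$. The symbol $O_k$ stands for a vector field containing only levels $\geq k$. Then $[O_k,O_l\}=O_{k+l}$, and $x$-derivatives of the coefficients contribute only to $O_{k+l+2}$. No vector field has level above eight.

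An even vector field is called {\it nilpotent} if it raises the degree in $\q$. Examples are all even $O_1$ and the fields of the form $\q\q\,\pa_m$. The exponential of a nilpotent field of degree $(0,0)$ is a finite sum, and these exponentials form a group of automorphisms of the algebra of functions. No convergence question will therefore arise.

Finally, $\dv$ denotes the divergence with respect to $\rd^5x\,\rd^8\q\,\rd^2u^+$. For $f$ of degree $(0,q)$ one has $\dv(fD^0)=2f$, and the fields $fD^0$ form an ideal among the vector fields with vanishing $u^+$-degree. Hence the projection of the latter onto divergence-free fields,
\be
X\;\longmapsto\;X-\tfrac12(\dv X)\,D^0~,
\label{proj}
\ee
preserves commutators and commutes with $\eth$.

\subsection{The prepotential}

Let $(D^+)^4=-\frac1{96}\ve^{\a\b\g\d}D^+_\a D^+_\b D^+_\g D^+_\d$. Define $\cP$ on vector fields by the same formula, with each $D^+_\a$ replaced by the graded commutator with $D^+_\a$. Then $\cP$ commutes with $\eth$, and
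\be
[D^+_\a,\cP Y\}=0~,\qquad \cP\,[D^+_\a,Y\}=0~,\qquad (\cP Y)\phi=(D^+)^4(Y\phi)
\label{Pprop}
\ee
for analytic $\phi$. To a real scalar superfield $H(z)$ we associate the real vector field
\begin{align}
\cH[H]&:=\cP\big(\rho^{-3}H\,D^{--}\big)\nonumber\\
&=\frac{(D^+)^4H}{\rho^{3}}\,D^{--}
+\frac{\ve^{\a\b\g\d}}{24\rho^3}\,(D^+_\a D^+_\b D^+_\g H)\,D^-_\d
+\frac{\ri\,\ve^{\a\b\g\d}}{8\rho^2}\,(D^+_\a D^+_\b H)\,(\G^a)_{\g\d}\,\pa_a
\label{calH}
\end{align}
of degree $(0,-2)$. It is divergence-free, because $\rho^{-3}HD^{--}$ and $D^+_\a$ are.

We impose the algebraic Wess-Zumino condition
\be
\q_{ij}\,H=0~,\qquad \q_{ij}:=\ve_{\a\b}\,\q^\a_i\q^\b_j~.
\label{WZ}
\ee
To solve it, write $H=P(\pa/\pa\q)\,\q^8$. Eq. (\ref{WZ}) says that the coefficients of $P$ are $\ve$-traceless in their spinor indices. The Young diagram of these indices has at most two columns, since $i$ takes two values. It has at most two rows, since the tensor is traceless \cite{FH}. Thus $H=H_4+\dots+H_8$, where $H_r$ is of degree $r$ in $\q$ and has the following Lorentz and SU(2) content:
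\be
\begin{array}{c|c|c|c|c}
H_4&H_5&H_6&H_7&H_8\\ \hline
({\bf14},{\bf1})&({\bf16},{\bf2})&({\bf10},{\bf1})\oplus({\bf5},{\bf3})&({\bf4},{\bf2})&({\bf1},{\bf1})
\end{array}
\label{table}
\ee
These fields are arbitrary functions of $x$. They are the representations of the conformal graviton, the $\G$-traceless gravitino, the antisymmetric tensor, the SU(2) gauge field, the spinor and the scalar of \cite{FO,Bergshoeff}.

The lowest term is $H_4\propto h_{ab}(x)\,(\q^i\G^a\q^j)(\q_i\G^b\q_j)$, with $h_{ab}$ symmetric and traceless. We normalize $h_{ab}$ by
\be
\cH[H]=\cH_0+O_1~,\qquad \cH_0=\ri\,\rho^{-2}\,(\q^+\G^a\q^+)\,h_a{}^b\,\pa_b~.
\label{H0}
\ee
To justify this, note that the singlet $H_4$ is quadratic in $\q^+$ and in $\q^-$. At level zero only the last term of (\ref{calH}) survives, and Lorentz covariance fixes it up to a constant. The constant is nonzero. Indeed, for $h_{ab}=k_ak_b$ with $k$ null, $k\cdot\G$ has rank two, and $H_4$ is a nonzero multiple of $\q^{+1}\q^{+2}\q^{-1}\q^{-2}$ in a suitable basis. The last term of (\ref{calH}) is then a nonzero multiple of $\q^{+1}\q^{+2}(\G^a)_{34}\pa_a$, which does not vanish.

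By (\ref{H0}), $\cH[H]$ is nilpotent. We write $e_a{}^m=\d_a{}^m+h_a{}^m$ and assume $\det e>0$.

\subsection{Solution to the constraints}

The {\it bridge} is a real, nilpotent, divergence-free vector field $B$ of degree $(0,0)$ such that
\be
\re^{B}\,\eth\,\re^{-B}=\eth+\cH[H]~.
\label{bridge}
\ee
We construct it by iterating
\be
B=-\eth^{-1}\Big(\cH[H]+\sum_{n\geq1}\frac{({\rm ad}\,B)^n\,\eth B}{(n+1)!}\Big)~.
\label{iter}
\ee
The coefficients to which $\eth^{-1}$ is applied have degree $(0,-2)$ or $(1,-2)$, so there is no obstruction. Each iteration fixes one more power of $\q$, and the process stops after at most eight steps. We then apply the projection (\ref{proj}), which preserves (\ref{bridge}). From (\ref{H0}),
\be
B=B_0+O_1~,\qquad B_0=-\ri\,(\q^-\G^a\q^+)\,h_a{}^b\,\pa_b~.
\label{B0}
\ee

Consider the anticommuting vector fields
\be
\check D_\a:=\re^{-B}D^+_\a\,\re^{B}
\ee
of degree $(1,0)$. Since $D^+_\a$ commutes with $\eth+\cH[H]$, the $\check D_\a$ commute with $\eth$. Their coefficients are therefore polynomials in $u^+$:
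\be
\check D_\a=u^+_i\,\check E^i_\a+u^+_iu^+_j\,\check\Phi^{ij}_{\a\,k}\frac{\pa}{\pa u^+_k}~.
\ee
Here $\check E^i_\a$ are vector fields on ordinary superspace, with the reality properties of $D^i_\a$. By (\ref{B0}),
\be
\check E^i_\a=\frac{\pa}{\pa\q^\a_i}-\ri\,\ve^{ij}(\G^a\q_j)_\a\,e_a{}^m\pa_m+O_0~.
\label{lead}
\ee

The $\pa_M$ components of $\{\check D_\a,\check D_\b\}=0$ show that $u^+_iu^+_j\{\check E^i_\a,\check E^j_\b\}$ lies in the span $\cS$ of the $\check E^i_\a$. Hence, modulo $\cS$,
\be
\{\check E^i_\a,\check E^j_\b\}\equiv-2\ri\,\ve^{ij}\,T_{\a\b}~,\qquad
T_\a{}^\b=(\G^a)_\a{}^\b\,T_a+\d_\a{}^\b\,T_\bullet~.
\ee
The vector fields $T_a$ and $T_\bullet$ are real, because $\G^a$ and the unit matrix commute with the quaternionic structure on spinors. Eq. (\ref{lead}) gives $T_a\equiv(e_a{}^m+O(\q))\pa_m$ and $T_\bullet\equiv O(\q)\,\pa_m$. The $T_a$ thus form a basis modulo $\cS$, and
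\be
T_\bullet\equiv t^a\,T_a~,\qquad t^a=O(\q)~.
\ee
We now define
\be
E^i_\a[H]=N_\a{}^\b\,\check E^i_\b~,\qquad N=\big(1+t^a\G_a\big)^{1/2}~,
\label{sol}
\ee
where the square root is a terminating binomial series. Passing from $\check E^i_\a$ to $E^i_\a[H]$ replaces the matrix $T$ by $NTN$. Its trace is
\be
{\rm tr}\big((1+t^b\G_b)(\G^a+t^a)\big)\,T_a=(-4t^a+4t^a)\,T_a=0~.
\ee
Therefore $NTN=\G^aE_a$, with $E_a=T_a+O(\q)$. This is eq. (\ref{frame}), and together with section 2.2 it proves the first half of our main result:

\begin{quote}
{\it For every real $H$ obeying (\ref{WZ}) with $\det e>0$, eq. (\ref{sol}) defines a spinor frame, and hence a solution of the constraints (\ref{con}). Conversely, near any point, every solution of (\ref{con}) is obtained from one of these by general coordinate, local Lorentz, local SU(2) and super-Weyl transformations.}
\end{quote}

The resulting covariant derivatives are polynomials in the fields (\ref{table}), their derivatives, and the inverse of $e_a{}^m$.

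The condition (\ref{WZ}) is what makes the construction terminate. If it is dropped, one may replace $H$ by $\kappa H$ and iterate (\ref{iter}) in powers of $\kappa$. Then $\check E^i_\a=D^i_\a+O(\kappa)$ and $t^a=O(\kappa)$. The same argument gives a solution for completely unconstrained $H$, now as a formal power series, and this solution is manifestly covariant under rigid supersymmetry.

\section{Completeness of the solution}

We turn to the converse statement. Fix a solution of (\ref{con}) and a point $x_0$. Write the SU(2) connection as a traceless matrix $(\Phi^i_\a)^j{}_k$ acting on $\cD^k_\b$. On Lorentz-scalar isotwistor superfields \cite{KTM}, the operator $\cD^+_\a$ acts as the vector field
\be
\hat E_\a=u^+_i\Big(E^i_\a+(\Phi^i_\a)^j{}_k\,u^+_j\frac{\pa}{\pa u^+_k}\Big)~,\qquad [\eth,\hat E_\a]=0~.
\label{Ehat}
\ee
The generator $J^{++}$ acts as zero. By (\ref{integr}), the $\hat E_\a$ are therefore {\it involutive}: their anticommutators are linear combinations of the $\hat E_\g$.

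\subsection{Analytic basis}

A coordinate change linear in $\q$ achieves $E^i_\a=\pa/\pa\q^\a_i$ at $\q=0$. Consider next the terms of $E^i_\a$ of the form $\q\,\pa_m$. Their part antisymmetric in the two spinor-isospinor indices is removed by a shift $x\to x+O(\q^2)$. Their symmetric part is fixed by (\ref{frame}). Thus $E^i_\a$ takes the form (\ref{lead}) for some invertible $e_a{}^m(x)$.

A linear change of the $x^m$ makes the body of $e(x_0)$ the unit matrix. By the inverse function theorem, local Lorentz and Weyl transformations, accompanied by linear changes of $\q$, then bring $e$ to the form $\d+h$ near $x_0$. Here $h_{ab}$ is symmetric and traceless, and its body vanishes at $x_0$. With $B_0$ as in (\ref{B0}),
\be
\re^{B_0}\hat E_\a\,\re^{-B_0}=D^+_\a+O_0~,\qquad
\re^{B_0}\,\eth\,\re^{-B_0}=\eth+\cH_0+O_1~.
\ee

Multiply the first family by a matrix $1+O(\q)$ so that it becomes $D^+_\a+X_\a$ with $X_\a\q^{-\b}=0$. The anticommutators of these fields lie in their span and annihilate $\q^-$, so they vanish. Suppose that $X_\a=O_{k-1}$, with $k\geq1$. Then
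\be
\{D^+_\a,X_\b\}+\{D^+_\b,X_\a\}=-\{X_\a,X_\b\}=O_{k-1}~.
\label{closed}
\ee
In the coordinates (\ref{coord}), let $X^{(r)}_\a$ be the part of $X_\a$ of degree $r$ in $\q^-$, and set
\be
b=\sum_{r}\frac{1}{r+1}\,\q^{-\a}X^{(r)}_\a=O_k~.
\ee
This field is real and annihilates $\q^-$, and (\ref{closed}) gives $[D^+_\a,b]=X_\a+O_k$. Conjugation by $\re^b$ therefore replaces $X_\a$ by a term $O_k$ and preserves the normalization.

After finitely many steps, we obtain a real automorphism $g$ that carries the span of the $\hat E_\a$ to that of the $D^+_\a$. Moreover,
\be
g\,\eth\,g^{-1}=\eth+R~,\qquad R=\cH_0+O_1~,
\label{R}
\ee
where $R$ is a real vector field of degree $(0,-2)$.

Let $\cI$ be the span, over functions, of $D^+_\a$ and $D^0$. It is exactly the set of vector fields that annihilate the analytic functions of degree $(0,0)$, as one sees by testing on $y^a$, $\rho^{-1}u^+_iu^-_j$ and $\rho^{-1}\q^{+\a}u^-_i$. We call a vector field $X$ of degree $(0,q)$ {\it admissible} if $[X,D^+_\a\}\in\cI$. Equivalently, $X$ maps analytic functions of degree $(0,0)$ to analytic functions.

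Admissible fields are closed under commutators and under $\eth$. They include all $\cP Y$ and all elements of $\cI$ of the appropriate degree. The field $R$ is admissible: since $[\eth,\hat E_\a]=0$, the operator $\eth+R$ preserves analyticity, and so does $\eth$.

\subsection{The linear problem}

In this subsection all coefficients are independent of $x$. We claim that {\it every admissible $r$ of degree $(0,-2)$ and level $k$ can be written as
\be
r=\eth\l+\cH[H_{k+4}]~,
\label{lin}
\ee
where $\l$ is admissible of degree $(0,0)$ and level $k$, and $H_{k+4}$ is a homogeneous polynomial of degree $k+4$ in $\q$ obeying (\ref{WZ}).} This is an algebraic 5D counterpart of the gauge fixing in \cite{KT}. Below, $\simeq$ denotes equality modulo terms $\eth\l$ with $\l$ admissible.

First, a field $n^\a D^+_\a+n^0D^0\in\cI$ of degree $(0,-2)$ is $\simeq0$. Indeed, its coefficients have degrees $(-1,-2)$ and $(0,-2)$, and so lie in the image of $\eth$.

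Second, choose $\vartheta\propto(\q^-)^4$ with $(D^+)^4\vartheta=1$. By (\ref{Pprop}), $r-\cP(\vartheta r)$ annihilates the analytic functions of degree $(0,0)$, whence $r\simeq\cP(\vartheta r)$. Expand $\vartheta r$ in the basis $\pa_a$, $D^-_\a$, $D^{--}$, $D^+_\a$, $D^0$. The last two types of terms can be dropped, since $\cP$ preserves $\cI$. By (\ref{flat}) and $\cP[D^+_\a,Y\}=0$, a term along $\pa_a$ can be traded for terms along $D^-_\a$, and these for a term along $D^{--}$. Therefore
\be
r\simeq\cP\big(f\rho^{-1}D^{--}\big)
\ee
for some $f$ of degree $(-2,-2)$.

Third, write $f=\rho^{-2}H+\eth l$, with $H$ independent of $u$. Since $\eth(\rho^{-1}D^{--})=\rho^{-2}D^0$,
\be
\cP\big((\eth l)\rho^{-1}D^{--}\big)=\eth\,\cP\big(l\rho^{-1}D^{--}\big)-\cP\big(l\rho^{-2}D^0\big)\simeq0~.
\label{exact}
\ee
Thus $r\simeq\cH[H]$.

It remains to impose (\ref{WZ}). Let $D^{ij}=\ve^{\a\b}D^i_\a D^j_\b$, symmetrized in $i,j$. For any $\omega^{ij}(\q)$, consider
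\be
f=\rho^{-4}\,u^+_ku^+_lu^-_iu^-_j\,D^{kl}\omega^{ij}~.
\ee
The expansion (\ref{calH}) also holds with $H$ replaced by $\rho^2f$. Its first two terms then vanish because they contain at least five $D^+_\a$, and its third term vanishes because $\G^a$ is traceless. On the other hand, the $u$-independent mode of $\rho^2f$ is a nonzero multiple of $D^{ij}\omega_{ij}$. By (\ref{exact}), $\cH[D^{ij}\omega_{ij}]\simeq0$.

On polynomials in $\q$, the operator $D^{ij}$ is, up to sign, the adjoint of multiplication by $\q_{ij}$, for the Hermitian product that makes the monomials orthonormal. Every polynomial is therefore a solution of (\ref{WZ}) plus a term $D^{ij}\omega_{ij}$. This proves (\ref{lin}).

We fix linear maps $\l=G(r)$ and $H_{k+4}=\Pi(r)$ that solve (\ref{lin}). By averaging, they can be chosen to commute with SU(2) and with conjugation.

\subsection{The nonlinear problem}

We now remove $R-\cH[H]$ level by level. Suppose that, for some $k\geq1$,
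\be
R=\cH[H_4+\dots+H_{k+3}]+r+O_{k+1}~,
\label{ind}
\ee
with $r$ of level $k$. For $k=1$ this holds by (\ref{R}) and (\ref{H0}). Derivatives of the coefficients with respect to $x$ do not enter leading terms, so we may treat $x$ as a parameter. At each fixed $x$, the fields $r$ and $\cH_0$ are admissible in the sense of section 4.2.

At fixed $x$, consider the linear equation
\be
r'+[\cH_0,G(r')]=r
\label{finite}
\ee
for an admissible $r'$ of level $k$. Its left-hand side commutes with SU(2). The field $r$ contains finitely many isospins, and each isospin occurs with finite multiplicity among the fields of given degree and level. Eq. (\ref{finite}) is thus a finite linear system. The body of its matrix is the identity at $x_0$, where the body of $h$ vanishes. It therefore has a unique smooth real solution near $x_0$. Setting $\l=G(r')$ and $H_{k+4}=\Pi(r')$, we obtain
\be
r=\eth\l+[\cH_0,\l]+\cH[H_{k+4}]
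\label{step}
\ee
at fixed $x$.

Write $\l=\sum_Ic^I(x)\l_I$, with $\l_I$ admissible and independent of $x$, and put $\Lambda=\sum_Ic^I(y)\l_I$. The functions $c^I(y)$ are defined by their finite Taylor expansions about $x$, and they are analytic. Hence $\Lambda=\l+O_{k+2}$ is real and admissible, with its $x$-dependence now taken into account, and $\re^\Lambda$ preserves $\cI$. Using (\ref{ind}) and (\ref{step}),
\begin{align}
\re^{\Lambda}(\eth+R)\,\re^{-\Lambda}
&=\eth+R-\eth\Lambda-[R,\Lambda]+O_{2k}\nonumber\\
&=\eth+\cH[H_4+\dots+H_{k+4}]+O_{k+1}~.
\end{align}
We replace $g$ by $\re^\Lambda g$ and repeat, shrinking the neighbourhood of $x_0$ if necessary.

After the step $k=8$ no remainder is left. We arrive at a real $H$ obeying (\ref{WZ}) and a real automorphism $g$ such that
\be
g\,\eth\,g^{-1}=\eth+\cH[H]~,\qquad g\,\hat E_\a\,g^{-1}\in\cI~.
\ee

Let $B$ be the bridge for this $H$. Then $\re^{-B}g=\re^K$ commutes with $\eth$, and $K=O_1$ because $g$ and $\re^B$ contain the same $B_0$. The logarithm is a finite sum, so $\eth K=0$. A real vector field of degree $(0,0)$ with this property is the sum of a general coordinate transformation, a local SU(2) transformation and a multiple of $D^0$. The last term does not affect the span of $\hat E_\a$ and $D^0$.

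After performing the first two transformations, the span of $\hat E_\a$ and $D^0$ coincides with that of $\check D_\a$ and $D^0$. Comparing the $\pa_M$ components gives
\be
u^+_iE^i_\a=n_\a{}^\b\,u^+_iE^i_\b[H]~,\qquad n=1+O(\q)~.
\ee
Applying $\eth$ shows that $n$ is independent of $u$. Both frames obey (\ref{frame}) and the same reality condition, so $n$ is real and preserves $\ve^{\a\b}$ up to scale. Hence $\ln n\in{\mathbb R}\oplus\mathfrak{so}(4,1)$, and $n$ is a super-Weyl transformation times a Lorentz transformation. By the uniqueness established in section 2.2, the covariant derivatives are related in the same way. This completes the proof of the main result.

\section{Projective supermultiplets}

By the result just proved, we may take
\be
E^i_\a=F_\a{}^\b\,\check E^i_\b~,\qquad F=\re^\s LN~,
\ee
with $L$ a local Lorentz transformation. Introduce the superfield
\be
\Psi=\Big(\frac{\det F}{E}\Big)^{1/2}~.
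\ee
Under a super-Weyl transformation, $\det F\to\re^{4\s}\det F$ and $E\to\re^{-2\s}E$, so that $\Psi\to\re^{3\s}\Psi$. We will show that, on Lorentz scalars of degree $(n,0)$,
\be
\cD^+_\a=F_\a{}^\b\;\Psi^{n}\,\re^{-B}D^+_\b\,\re^{B}\,\Psi^{-n}~.
\label{Dplus}
\ee

Put $X_\a=F_\a{}^\b\check D_\b$. It has the same $\pa_M$ components as $\hat E_\a$, so $\hat E_\a=X_\a+a_\a D^{--}+A_\a D^0$. Both families are involutive. Subtracting the $\pa_M$ components of their anticommutators shows that $u^-_i(a_\a E^i_\b+a_\b E^i_\a)$ lies in the span of the $u^+_iE^i_\g$. Hence $a_\a=0$.

To find $A_\a$, associate with any involutive family, $\{Y_\a,Y_\b\}=C_{\a\b}{}^\g\,Y_\g$, the quantity
\be
\tau_\a(Y)=\dv Y_\a+Y_\a\ln E-C_{\a\b}{}^\b~.
\ee
Since $B$ is divergence-free, $\tau_\a(\check D)=\check D_\a\ln E$.

Passing from $\check D_\a$ to $X_\a$ adds $\check D_\b F_\a{}^\b$ to the divergence. It adds the same term plus $X_\a\ln\det F$ to $C_{\a\b}{}^\b$. Thus $\tau_\a(X)=-2X_\a\ln\Psi$. The term $A_\a D^0$, with $A_\a$ of degree $(1,0)$, adds $3A_\a$ to the divergence. It adds $A_\a\d_\b^\g+A_\b\d_\a^\g$ to $C_{\a\b}{}^\g$, and hence $5A_\a$ to the trace. Therefore
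\be
\tau_\a(\hat E)=-2\,\big(X_\a\ln\Psi+A_\a\big)~.
\label{tau}
\ee

We now compute the left-hand side from the constraints. The divergence of $E^i_\a$ with respect to the density $E$ is minus the supertrace of the structure functions of the frame. By (\ref{con12}), these are given by the connections, which are traceless matrices. One finds
\be
\dv E^i_\a+E^i_\a\ln E=-(\Omega^i_\b)_\a{}^\b-(\Phi^j_\a)^i{}_j~.
\ee
The second term in (\ref{Ehat}) has divergence $u^+_i(\Phi^j_\a)^i{}_j$, which cancels the SU(2) contribution. For the family $\hat E_\a$ one also has
\be
C_{\a\b}{}^\g=-u^+_i\big((\Omega^i_\a)_\b{}^\g+(\Omega^i_\b)_\a{}^\g\big)~,
\ee
whose trace cancels the Lorentz contribution. Thus $\tau_\a(\hat E)=0$, and (\ref{tau}) gives $A_\a=-X_\a\ln\Psi$. This is (\ref{Dplus}).

A covariant projective multiplet of weight $n$ \cite{KTM} is a Lorentz scalar $Q^{(n)}$ of degree $(n,0)$ that is holomorphic on some domain of isotwistor space and is annihilated by $\cD^+_\a$. By (\ref{Dplus}) and (\ref{bridge}), such multiplets are exactly the superfields
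\be
Q^{(n)}=\Psi^n\,\re^{-B}\,{\bf Q}^{(n)}~,
\label{Q}
\ee
where ${\bf Q}^{(n)}$ has degree $(n,0)$ and obeys, on the same domain,
\be
D^+_\a{\bf Q}^{(n)}=0~,\qquad
\eth\,{\bf Q}^{(n)}+\rho^{-3}(D^+)^4\big(H\,D^{--}{\bf Q}^{(n)}\big)=0~.
\label{Qeq}
\ee
These equations are exact, although they contain only flat derivatives and are linear in $H$. The superfield ${\bf Q}^{(n)}$ is super-Weyl invariant. The law $\d_\s Q^{(n)}=3n\s\,Q^{(n)}$ of \cite{KTM} comes entirely from the factor $\Psi^n$.

\section{Action principle}

Let $\cL^{++}$ be a real projective multiplet of weight two. The action of \cite{KTM} is defined in the super-Weyl gauge where the torsion component $C_a{}^{ij}$ vanishes, and it reads
\be
S=\frac1{2\pi}\oint(u^+\rd u^+)\int\rd^5x\,\rd^8\q\,E\,U~,\qquad
U=\frac43\,\frac{\cL^{++}W^4}{(G^{++})^2}~.
\label{S}
\ee
Here $(u^\pm\rd u^\pm)=u^{\pm i}\rd u^\pm_i$, $W$ is the field strength of a compensating vector multiplet, and $G^{++}$ is the weight-two composite built from it.

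We use two facts from section 5 of \cite{KTM}. The operator
\be
\Delta^{(+4)}=(\cD^+)^4-\tfrac5{12}\ri\,S^{++}(\cD^+)^2+3(S^{++})^2~,
\ee
where $S^{ij}$ is a dimension-1 torsion component, maps holomorphic isotwistor scalars to projective multiplets. Moreover, $\Delta^{(+4)}U=\cL^{++}$.

Write $\cL^{++}=\Psi^2\re^{-B}{\bf L}^{++}$, as in (\ref{Q}), and define the flat analytic measure by $\int\rd^5y\,\rd^4\q^+(D^+)^4f=\int\rd^5x\,\rd^8\q\,f$. Total $x$-derivatives will be discarded. We will prove that
\be
S=\frac1{2\pi}\oint\int\rd^5y\,\rd^4\q^+\,
\Big\{(u^+\rd u^+)+\frac{(D^+)^4H}{\rho^2}\,(u^-\rd u^-)\Big\}\,{\bf L}^{++}~.
\label{Sflat}
\ee

The first step is to express $\Delta^{(+4)}$ through flat derivatives. Let ${\sf D}_\a$ act on degree $(n,0)$ as $\Psi^{n+1}\check D_\a\Psi^{-n}$. These operators anticommute, and $\cD^+_\a=\Psi^{-1}F_\a{}^\b\,{\sf D}_\b$ on scalars. Thus $\Delta^{(+4)}$ is a polynomial in ${\sf D}_\a$, with functions as coefficients and with top term $\Psi^{-4}\det F\;{\sf D}^4$.

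The difference $\Delta^{(+4)}-{\sf D}^4\circ\Psi^{-4}\det F$ has order at most three, and it is annihilated by left multiplication with every ${\sf D}_\a$. Its leading term is then an element of an exterior algebra on four generators, not of top degree, that is killed by all the generators. Such an element is zero, so the difference vanishes. Applying this to $U$, which has degree $(-2,0)$, gives
\be
{\bf L}^{++}=(D^+)^4\,\re^{B}(EU)~.
\label{L}
\ee

The second step is to remove $\re^B$ from the integral. For $0\leq s\leq1$, define
\be
U_s=\re^{sB}(EU)~,\qquad \eth+\cH_s=\re^{sB}\,\eth\,\re^{-sB}~.
\ee
Then $\cH_s$ is divergence-free, and
\be
(\eth+\cH_s)U_s=0~,\qquad \pa_s\cH_s=-\eth B+[B,\cH_s]~.
\label{flow}
\ee
Denote $\int\rd^5x\,\rd^8\q$ by $\langle\,\cdot\,\rangle$. For an even divergence-free $X$, one has $\langle Xf\rangle=\pa\langle X_if\rangle/\pa u^+_i$. Consider the one-form
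\be
\varpi_s=\langle U_s\rangle\,(u^+\rd u^+)+\langle u^{+i}(\cH_s)_i\,U_s\rangle\,(u^-\rd u^-)
\ee
on ${\mathbb C}P^1$, and the function $\phi_s=\langle u^{+i}B_i\,U_s\rangle$ of degree $(0,0)$.

For any $V_i$ of degree $-1$ in $u^+$, Euler's identity shows that $(\pa V_i/\pa u^+_i)(u^+\rd u^+)$ is the holomorphic differential of $u^{+i}V_i$. Hence the $s$-derivative of the first term of $\varpi_s$ is the holomorphic differential of $\phi_s$. For the second term, eq. (\ref{flow}) gives
\begin{align}
\pa_s\langle(\cH_s)_iU_s\rangle
&=\big\langle B\big((\cH_s)_iU_s\big)-(\eth+\cH_s)(B_iU_s)\big\rangle\nonumber\\
&=-\eth\langle B_iU_s\rangle+\frac{\pa}{\pa u^+_j}
\big\langle\big(B_j(\cH_s)_i-(\cH_s)_jB_i\big)U_s\big\rangle~.
\end{align}
The last average is $\ve_{ji}$ times a function of degree $(0,-2)$. Contraction with $u^{+i}$ turns the derivative into a multiple of $D^0$, so this term drops out. What remains is $-\eth\phi_s\,(u^-\rd u^-)$, which is the antiholomorphic differential of $\phi_s$.

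Thus $\pa_s\varpi_s=\rd\phi_s$, and $\oint\varpi_s$ does not depend on $s$. At $s=0$ it equals $2\pi S$. At $s=1$, eq. (\ref{calH}) gives $u^{+i}\cH_i=\rho^{-2}(D^+)^4H$, which is analytic. Together with (\ref{L}), this proves (\ref{Sflat}).

Compensator-independent forms of the projective action are known in the covariant approach \cite{BKNT,Butter2}. Flat analytic measures are familiar from harmonic superspace \cite{GIOS2} and from the $\Lambda$-group construction of \cite{KTM1}. Eq. (\ref{Sflat}) gives the measure explicitly for an arbitrary 5D Weyl multiplet. It contains neither $W$ nor $G^{++}$, and it is manifestly super-Weyl invariant.

As an example, take the sigma model of \cite{KTM}, with $\cL^{++}=\ri K(\Upsilon^+,\widetilde\Upsilon^+)$ and $K$ homogeneous of degree one in each set of arguments. The powers of $\Psi$ cancel by homogeneity, and $\re^B$ is a real automorphism. Hence
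\be
{\bf L}^{++}=\ri K(\boldsymbol\Upsilon^+,\widetilde{\boldsymbol\Upsilon}{}^+)~,
\ee
with $\boldsymbol\Upsilon^+$ obeying (\ref{Qeq}). The whole nonlinear coupling of this model to conformal supergravity is contained in the two terms linear in $H$ in (\ref{Qeq}) and (\ref{Sflat}).

\begin{thebibliography}{99}
\small

\bibitem{FO}
T.~Fujita and K.~Ohashi, ``Superconformal tensor calculus in five dimensions,'' Prog.\ Theor.\ Phys.\ {\bf 106}, 221 (2001) [hep-th/0104130].

\bibitem{Bergshoeff}
E.~Bergshoeff, S.~Cucu, M.~Derix, T.~de Wit, R.~Halbersma and A.~Van Proeyen, ``Weyl multiplets of N=2 conformal supergravity in five dimensions,'' JHEP {\bf 0106}, 051 (2001) [hep-th/0104113].

\bibitem{KTM}
S.~M.~Kuzenko and G.~Tartaglino-Mazzucchelli, ``Super-Weyl invariance in 5D supergravity,'' JHEP {\bf 0804}, 032 (2008) [arXiv:0802.3953].

\bibitem{BKNT}
D.~Butter, S.~M.~Kuzenko, J.~Novak and G.~Tartaglino-Mazzucchelli, ``Conformal supergravity in five dimensions: New approach and applications,'' JHEP {\bf 1502}, 111 (2015) [arXiv:1410.8682].

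\bibitem{HL}
P.~S.~Howe and U.~Lindstr\"om, ``Superconformal geometries and local twistors,'' arXiv:2012.03282.

\bibitem{OS}
V.~Ogievetsky and E.~Sokatchev, ``Structure of supergravity group,'' Phys.\ Lett.\ B {\bf 79}, 222 (1978).

\bibitem{SG}
W.~Siegel and S.~J.~Gates, Jr., ``Superfield supergravity,'' Nucl.\ Phys.\ B {\bf 147}, 77 (1979).

\bibitem{K3}
S.~M.~Kuzenko, ``Prepotentials for N=2 conformal supergravity in three dimensions,'' arXiv:1209.3894.

\bibitem{GKS}
A.~S.~Galperin, N.~A.~Ky and E.~Sokatchev, ``N=2 supergravity in superspace: Solution to the constraints and the invariant action,'' Class.\ Quant.\ Grav.\ {\bf 4}, 1235 (1987).

\bibitem{GIOS2}
A.~S.~Galperin, E.~A.~Ivanov, V.~I.~Ogievetsky and E.~Sokatchev, ``N=2 supergravity in superspace: Different versions and matter couplings,'' Class.\ Quant.\ Grav.\ {\bf 4}, 1255 (1987).

\bibitem{Sok}
E.~Sokatchev, ``Off-shell six-dimensional supergravity in harmonic superspace,'' Class.\ Quant.\ Grav.\ {\bf 5}, 1459 (1988).

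\bibitem{GIOS}
A.~S.~Galperin, E.~A.~Ivanov, V.~I.~Ogievetsky and E.~S.~Sokatchev, {\it Harmonic Superspace}, Cambridge University Press, 2001.

\bibitem{Butter}
D.~Butter, ``On conformal supergravity and harmonic superspace,'' arXiv:1508.07718.

\bibitem{ZZ}
N.~Zaigraev and J.~Zernina, ``Wess-Zumino gauge for analytic prepotentials of off-shell N=2 supergravity: bosonic sector,'' arXiv:2608.27308.

\bibitem{HST}
P.~S.~Howe, K.~S.~Stelle and P.~K.~Townsend, ``Supercurrents,'' Nucl.\ Phys.\ B {\bf 192}, 332 (1981).

\bibitem{RT}
V.~O.~Rivelles and J.~G.~Taylor, ``Linearised N=2 superfield supergravity,'' J.\ Phys.\ A {\bf 15}, 163 (1982).

\bibitem{Siegel}
W.~Siegel, ``Curved extended superspace from Yang-Mills theory \`a la strings,'' Phys.\ Rev.\ D {\bf 53}, 3324 (1996) [hep-th/9510150].

\bibitem{KT}
S.~M.~Kuzenko and S.~Theisen, ``Correlation functions of conserved currents in N=2 superconformal theory,'' Class.\ Quant.\ Grav.\ {\bf 17}, 665 (2000) [hep-th/9907107].

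\bibitem{BK}
D.~Butter and S.~M.~Kuzenko, ``N=2 supergravity and supercurrents,'' arXiv:1011.0339.

\bibitem{IZ}
E.~Ivanov and N.~Zaigraev, ``Linearized N=2 conformal supergravity in the harmonic approach,'' arXiv:2511.16325.

\bibitem{BKS}
E.~I.~Buchbinder, S.~M.~Kuzenko and I.~B.~Samsonov, ``Massless higher-spin supermultiplets in 5D harmonic superspace,'' arXiv:2509.06604.

\bibitem{Z}
N.~Zaigraev, ``Harmonic superspace and Kaluza-Klein reduction,'' arXiv:2611.15782.

\bibitem{KTM2}
S.~M.~Kuzenko and G.~Tartaglino-Mazzucchelli, ``5D supergravity and projective superspace,'' JHEP {\bf 0802}, 004 (2008) [arXiv:0712.3102].

\bibitem{HRSW}
F.~Hahner, S.~Raghavendran, I.~Saberi and B.~R.~Williams, ``Local superconformal algebras,'' arXiv:2410.08176.

\bibitem{FH}
W.~Fulton and J.~Harris, {\it Representation Theory: A First Course}, Springer, 1991, section 17.3.

\bibitem{Butter2}
D.~Butter, ``A new approach to curved projective superspace,'' arXiv:1406.6235.

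\bibitem{KTM1}
S.~M.~Kuzenko and G.~Tartaglino-Mazzucchelli, ``Five-dimensional superfield supergravity,'' Phys.\ Lett.\ B {\bf 661}, 42 (2008) [arXiv:0710.3440].

\end{thebibliography}

\end{document}
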